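\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\TT}{{\mathbb{T}}}
\begin{document}
\title{Contact Prolongation in One Step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Eastwood and Gover showed that, on a contact manifold, a regular linear
differential operator of finite-type with surjective enhanced symbol is
equivalent to a partial connection on a bundle determined by that symbol. We
give a short proof that is the same for every order and in every dimension. The
connection is written down from a left inverse of one bundle homomorphism and a
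right inverse of another, and no integrability conditions are computed. The
argument also yields a connection when regularity fails, and it applies to more
general distributions.
\end{abstract}
\maketitle

\section{Introduction}

To prolong a linear differential equation is to take some derivatives of its
solutions as new unknowns. In the best case the enlarged system says precisely
that a section of some vector bundle is parallel for a connection. The rank of
the bundle then bounds the dimension of the solution space, and the holonomy
determines that space. The classical condition under which one expects this is
that the equation be of finite-type \cite{goldschmidt,spencer}.

On a contact manifold the appropriate condition is phrased in terms of
Morimoto's weighted jets~\cite{morimoto}, in which a derivative transverse to
the contact distribution has order two. Neusser~\cite{neusser} rewrote regular
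equations of weighted finite-type as first order systems with injective symbol.
Such a system amounts to a partial connection together with algebraic
constraints. Eastwood and Gover~\cite{EG} obtained a partial connection with no
constraints. They prolong one order at a time, using the Rumin complex or
weighted Goldschmidt operators to find the integrability conditions at each
stage. In dimension three these conditions are of second order, and a separate
iteration is needed. Neusser~\cite{neusserflag} later gave another
construction, based on Lie algebra cohomology, for a class of symbols arising
from representation theory. Here we prove the general theorem of \cite{EG}
without examining integrability conditions at all.

The statement requires some notation. Let $M$ be a manifold of dimension $2n+1$
with contact distribution~$H$. Write $\Lambda^1=T^*M$ and $\Lambda_H^1=H^*$, and
let $L_{ab}$ be a local representative of the Levi form. For $i\geq2$, let
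$S_\perp^i\subseteq\bigotimes^i\!\Lambda_H^1$ consist of the tensors $\phi$ for
which there is a tensor $\psi$ with
\begin{equation}\label{Sperp}
\phi_{I[ab]J}=L_{ab}\psi_{IJ}
\end{equation}
for all strings of indices $I,J$ of total length $i-2$. Square brackets denote
the skew part. Put $S_\perp^0={\mathbb{R}}$ and $S_\perp^1=\Lambda_H^1$. An
operator $D:E\to F$ of order $k\geq1$ is {\em compatible\/} with the contact
structure if it factors through the weighted jet bundle~$J_H^kE$. It then has an
{\em enhanced symbol\/} $\pi:S_\perp^k\otimes E\to F$. These notions are
recalled in Section~\ref{jets}. Write $K_H=\ker\pi$ and
$$K_H^\ell=(S_\perp^\ell\otimes K_H)\cap(S_\perp^{k+\ell}\otimes E)
\quad\mbox{for }\ell\geq0,$$
so that $K_H^0=K_H$. For any connection $\nabla$ we write $\nabla_H$ for the
partial connection obtained by differentiating only along~$H$.

\begin{theorem}[Eastwood--Gover {\cite[Theorems 1.1 and 5.4]{EG}}]\label{main}
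Let $D:E\to F$ be a linear differential operator of order~$k$, compatible with
the contact structure and with surjective enhanced symbol. Assume that every
$K_H^\ell$ is a vector bundle and that $K_H^\ell=0$ for all large~$\ell$. Then
$$\textstyle\TT=J_H^{k-1}E\oplus\bigoplus_{\ell\geq0}K_H^\ell$$
carries a computable connection $\widetilde\nabla$ such that, over every open
subset of~$M$, the projection $\TT\to J_H^{k-1}E\to E$ induces an isomorphism
$$\{t\in\Gamma(\TT):\widetilde\nabla t=0\}
=\{t\in\Gamma(\TT):\widetilde\nabla_Ht=0\}
\cong\{\sigma\in\Gamma(E):D\sigma=0\}.$$
In particular, if $M$ is connected, the dimension of the solution space is at
most the rank of\/~$\TT$.
\end{theorem}

Our proof separates two tasks that are carried out together in~\cite{EG}. We
collect suitable derivatives of $\sigma$ into a section $T\sigma$ of~$\TT$. The
first task is to make $T\sigma$ parallel whenever $D\sigma=0$. A glance at
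leading terms shows that $T\sigma$ and the jet of $D\sigma$ determine the jet of
$\sigma$, and a left inverse then supplies such a connection. The second task is
to exclude other parallel sections. For this we use only the equations defining
$T$ and the equation $D\sigma=0$. Together they form a first order system with
surjective symbol, and a right inverse of this symbol builds them into the
connection.

The ingredients have antecedents. The leading term argument is the usual one for
bounding solution spaces; see Semmelmann and Weingart~\cite[\S\S5--6]{SW}, who
also construct a connection for classical finite-type operators with parallel
coefficients. Identities like (\ref{closing}) below are the starting point of
Khavkine~\cite[Appendix~A]{khavkine}. The operator $T$ is an elementary relative
of the splitting operators of~\cite{bceg}, and connections are corrected by
bundle homomorphisms in \cite{bceg,hammerl,neusserflag}. That a first order
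operator with surjective symbol factors through a connection is
\cite[Lemma~2.1]{EG}; our last step does this while keeping prescribed sections
parallel. What is new, as far as we know, is that these observations suffice.

Section~\ref{jets} contains the standard facts about weighted jets that underlie
the statement, with proofs. Theorem~\ref{main} is proved in
Section~\ref{contact}. In Section~\ref{variations} we relax its hypotheses.

\section{Weighted jets on contact manifolds}\label{jets}

All objects are smooth. A section $\sigma$ of $E$ {\em vanishes to order $i$\/}
at $x$ if, in a local trivialisation, $V_1\cdots V_m\sigma(x)=0$ for all $m<i$
and all sections $V_1,\ldots,V_m$ of~$H$. By the Leibniz rule, the expression
$V_1\cdots V_i\sigma(x)$ is then tensorial in the $V$'s and independent of the
trivialisation. It defines the {\em leading term}
$$\textstyle[\sigma]_i\in(\bigotimes^i\!\Lambda_H^1\otimes E)_x,$$
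which is zero exactly when $\sigma$ vanishes to order $i+1$. The fibre of
$J_H^rE$ at $x$ is the space of germs of sections modulo those vanishing to
order $r+1$. The class of $\sigma$ is written~$j_H^r\sigma(x)$. The following
lemma is well known \cite{morimoto,neusser}.

\begin{lemma}\label{jetlemma}
Each $J_H^rE$ is a vector bundle, and taking leading terms identifies the kernel
of the surjection $J_H^rE\to J_H^{r-1}E$ with $S_\perp^r\otimes E$.
\end{lemma}
\begin{proof}
We may suppose that $E$ is a trivial line bundle. In Darboux coordinates
$(x^1,\ldots,x^{2n},z)$ centred at a given point, $H$ is spanned by the fields
$X_a=\partial/\partial x^a+L_{ba}x^bZ$, where $Z=\partial/\partial z$ and
$L_{ab}$ is constant. They satisfy
\begin{equation}\label{heisenberg}
X_{[a}X_{b]}=L_{ab}Z,\qquad[X_a,Z]=0.
\end{equation}
Hence, for any function $f$, the tensor $X^if=(X_{a_1}\cdots X_{a_i}f)$
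satisfies (\ref{Sperp}) with $\psi=X^{i-2}Zf$. In particular, leading terms lie
in~$S_\perp^i$.

Give $x^a$ weight $1$ and $z$ weight~$2$, and let ${\mathcal{P}}_i$ be the space
of homogeneous polynomials of weight~$i$. Each $X_a$ lowers weight by one, and a
polynomial killed by all $X_a$ is constant by~(\ref{heisenberg}). So elements of
${\mathcal{P}}_i$ vanish to order $i$ at the origin, and $f\mapsto[f]_i$ is
injective on~${\mathcal{P}}_i$. On the other hand, $\phi\in S_\perp^i$ is
determined by its symmetric part and by~$\psi$. Also $\psi\in S_\perp^{i-2}$,
because
$$L_{ab}\psi_{I[cd]J}=\phi_{[ab]I[cd]J}=L_{cd}\psi_{[ab]IJ}$$
and we may fix $a,b$ with $L_{ab}\neq0$. Thus
$\dim S_\perp^i\leq\dim\bigodot^i{\mathbb{R}}^{2n}+\dim S_\perp^{i-2}$, and
induction gives $\dim S_\perp^i\leq\dim{\mathcal{P}}_i$. Every element of
$S_\perp^i$ is therefore a leading term. It follows that
$j_H^rf\mapsto(X^if)_{i\leq r}$ identifies $J_H^rE$ locally with
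$\bigoplus_{i\leq r}S_\perp^i$. These identifications are smoothly related by
the Leibniz rule.
\end{proof}

An operator $P:E\to F$ has {\em weight at most $r$\/} if it is locally of the
form $\sum_{|I|\leq r}c^IX_I$, where the $c^I$ are smooth matrices and $X_I$ is
a product of $|I|$ of the fields~$X_a$. Equivalently, $P$ is induced by a
homomorphism $J_H^rE\to F$. The restriction $\pi_P$ of this homomorphism to
$S_\perp^r\otimes E$ is the {\em enhanced symbol}, or simply the symbol. If it
vanishes, then $P$ has weight at most $r-1$. Weights add under composition, and
every connection has weight at most~$2$ by~(\ref{heisenberg}).

It is immediate from (\ref{Sperp}) that
\begin{equation}\label{nested}
S_\perp^{\ell+r}\subseteq S_\perp^\ell\otimes S_\perp^r.
\end{equation}
Suppose $P$ has weight at most $r$ and $\sigma$ vanishes to order $i\geq r$
at~$x$. Then $P\sigma$ vanishes to order $i-r$ there, and
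\begin{equation}\label{leibniz}
[P\sigma]_{i-r}=(\Id\otimes\pi_P)[\sigma]_i.
\end{equation}
Indeed, on expanding $X_J(c^IX_I\sigma)$ for $|J|\leq i-r$, the only terms that
can survive at $x$ are those in which $i$ derivatives fall on~$\sigma$.

\section{Contact prolongation for operators of any order}\label{contact}

Let $D$ be as in Theorem~\ref{main}, and put
$$G_i=\left\{\begin{array}{ll}S_\perp^i\otimes E&\mbox{for }0\leq i<k,\\[2pt]
K_H^{i-k}&\mbox{for }i\geq k.\end{array}\right.$$
Fix $N\geq k$ with $G_i=0$ for $i>N$. From (\ref{nested}) we have
\begin{equation}\label{Gnested}
G_i\subseteq\Lambda_H^1\otimes G_{i-1}\quad\mbox{for }i\geq1.
\end{equation}
Choose a connection $\nabla$ on each $G_i$, and projections
$p_i:\Lambda_H^1\otimes G_{i-1}\to G_i$ onto these subbundles. Define operators
$T_i:E\to G_i$, of weight at most~$i$, by
\begin{equation}\label{defT}
T_0\sigma=\sigma,\qquad T_i\sigma=p_i\nabla_HT_{i-1}\sigma.
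\end{equation}

\begin{lemma}\label{injective}
The symbol $\lambda_i$ of $T_i$ is the identity on~$G_i$. For every $r\geq0$,
the homomorphism
$$\Phi_r:J_H^rE\to G_0\oplus\cdots\oplus G_r\oplus J_H^{r-k}F,\qquad
j_H^r\sigma\mapsto(T_0\sigma,\ldots,T_r\sigma,\,j_H^{r-k}D\sigma)$$
is injective, where the last summand is omitted if $r<k$.
\end{lemma}
\begin{proof}
By (\ref{leibniz}), the symbol of $\nabla_HT_{i-1}$ is
$\Id\otimes\lambda_{i-1}$. Hence $\lambda_i=p_i(\Id\otimes\lambda_{i-1})$, and
the first claim follows by induction from~(\ref{Gnested}).

Suppose $j_H^r\sigma(x)\neq0$. Then for some $i\leq r$ the section $\sigma$
vanishes to order $i$ at $x$ with $u=[\sigma]_i\neq0$. If $u\in G_i$, then
$T_i\sigma(x)=u\neq0$. Otherwise $i\geq k$ and
$u\notin S_\perp^{i-k}\otimes K_H$. In that case
$[D\sigma]_{i-k}=(\Id\otimes\pi)u\neq0$ by~(\ref{leibniz}), and so
$j_H^{r-k}D\sigma(x)\neq0$.
\end{proof}

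By Lemma~\ref{jetlemma}, the source and target of $\Phi_{k-1}$ have equal rank,
so $\Phi_{k-1}$ is an isomorphism. We use it to identify
$$\TT=G_0\oplus G_1\oplus\cdots\oplus G_N.$$
The projection $\TT\to E$ becomes $t\mapsto t_0$. Write $T=(T_0,\ldots,T_N)$,
and write $\nabla$ for the direct sum connection on~$\TT$.

\begin{proposition}\label{first}
There is a homomorphism $A:\TT\to\Lambda^1\otimes\TT$ such that
$\nabla T\sigma=AT\sigma$ for every local solution $\sigma$ of $D\sigma=0$.
\end{proposition}
\begin{proof}
The operator $\nabla T$ has weight at most $N+2$, so it is induced by a
homomorphism $\Psi:J_H^{N+2}E\to\Lambda^1\otimes\TT$. Being injective,
$\Phi_{N+2}$ has a smooth left inverse
$\Xi:\TT\oplus J_H^{N+2-k}F\to J_H^{N+2}E$. If $A$ and $B$ are the two
components of $\Psi\Xi$, then every local section $\sigma$ of $E$ satisfies
\begin{equation}\label{closing}
\nabla T\sigma=AT\sigma+Bj_H^{N+2-k}D\sigma.
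\end{equation}
The last term vanishes for solutions.
\end{proof}

\begin{proposition}\label{second}
There are a bundle $W$, a homomorphism $b:\TT\to W$, and a surjective
homomorphism $q:\Lambda^1\otimes\TT\to W$ factoring through
$\Lambda_H^1\otimes\TT$, such that for local sections $t$ of\/~$\TT$,
\begin{equation}\label{system}
q\nabla t=bt\quad\iff\quad t=Tt_0\mbox{ and }Dt_0=0.
\end{equation}
\end{proposition}
\begin{proof}
Extend $\pi$ from the subbundle $S_\perp^k\otimes E$ to a homomorphism
$\pi:\Lambda_H^1\otimes G_{k-1}\to F$. Since $\lambda_{k-1}=\Id$, the operators
$\pi\nabla_HT_{k-1}$ and $D$ have the same symbol. Their difference therefore
factors through the summand $J_H^{k-1}E$ of~$\TT$. In other words,
$$D\sigma=\pi\nabla_HT_{k-1}\sigma-\theta T\sigma$$
for some homomorphism $\theta:\TT\to F$. Put
$W=G_1\oplus\cdots\oplus G_N\oplus F$ and
$$qv=(p_1v_0,\ldots,p_Nv_{N-1},\,\pi v_{k-1}),\qquad
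bt=(t_1,\ldots,t_N,\,\theta t),$$
where $v_i\in\Lambda_H^1\otimes G_i$ is the $i^{\mathrm{th}}$ component of $v$
restricted to~$H$. By (\ref{defT}), the first $N$ components of $q\nabla t=bt$
say that $t=Tt_0$. The last one then says that $Dt_0=0$.

Each $p_i$ is surjective, and only $v_{k-1}$ occurs twice in the formula
for~$q$. So $q$ is surjective provided that
$(p_k,\pi):\Lambda_H^1\otimes G_{k-1}\to K_H\oplus F$ is. This holds already on
$S_\perp^k\otimes E$, where $\pi$ is surjective and $p_k$ is the identity on its
kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a right inverse $s:W\to\Lambda^1\otimes\TT$ of $q$ and define
\begin{equation}\label{connection}
\widetilde\nabla=\nabla-A-s(b-qA).
\end{equation}
This is a connection on~$\TT$, and $q\widetilde\nabla=q\nabla-b$.

Suppose $\widetilde\nabla_Ht=0$. Since $q$ sees only the contact directions,
$q\widetilde\nabla t=0$. By (\ref{system}), $t=Tt_0$ and $Dt_0=0$.

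Conversely, suppose $D\sigma=0$ and put $t=T\sigma$. Then $\nabla t=At$ by
Proposition~\ref{first}, and $bt=q\nabla t=qAt$ by~(\ref{system}). Hence
$\widetilde\nabla t=0$, and in particular $\widetilde\nabla_Ht=0$.

Thus $\widetilde\nabla$ and $\widetilde\nabla_H$ have the same parallel
sections, and $t\mapsto t_0$ and $\sigma\mapsto T\sigma$ are mutually inverse
maps between these and the solutions. On a connected manifold a parallel section
is determined by one value, which gives the dimension bound.

Finally, (\ref{connection}) is computable. Given bundle metrics, take the $p_i$
to be orthogonal projections, extend $\pi$ by zero on the orthogonal complement,
and put
$$\Xi=(\Phi_{N+2}^*\Phi_{N+2})^{-1}\Phi_{N+2}^*,\qquad s=q^*(qq^*)^{-1}.$$
The coefficients of $\widetilde\nabla$ are then obtained from those of $D$ and
of the chosen connections and metrics by finitely many differentiations and
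matrix operations.
\end{proof}

In the following remark and example, $M={\mathbb{R}}^3$ and $H$ is spanned by
$X=\partial/\partial x$ and $Y=\partial/\partial y+x\,\partial/\partial z$, so
that $[X,Y]=Z$.

\begin{remark}
The last term of (\ref{connection}) cannot be omitted in general. Take
$D\sigma=(X\sigma,Y\sigma-\frac12x^2\sigma)$ on functions, so that $\TT=E$. A
solution satisfies $Z\sigma=x\sigma$, and hence $\sigma=[X,Z]\sigma=0$. So
$\nabla=d$ and $A=0$ satisfy the conclusion of Proposition~\ref{first}, yet all
constants are parallel for $\nabla-A$. The last term restores the
coefficient~$\frac12x^2$.
\end{remark}

\begin{example}
For an arbitrary function $h$, consider the system
$$Xf=0,\qquad Xg+Yf=0,\qquad Yg=hf.$$
The case $h=0$ appears in \cite[\S3]{EG}. The bundles $G_0,G_1,G_2$ have ranks
$2,1,2$, and $G_3=0$. We may take $T_1$ to be $\mu=Yf$ and $T_2$ to be
$(\rho,\tau)=(X\mu,Y\mu)$. The system and these definitions read
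$$Xf=0,\quad Yf=\mu,\quad Xg=-\mu,\quad Yg=hf,\quad X\mu=\rho,\quad Y\mu=\tau,$$
which is~(\ref{system}). Applying the identities $[X,[X,Y]]=0$ and
$[Y,[Y,X]]=0$ to $f$ and~$g$, and solving for the remaining derivatives, gives
$$\begin{array}{ll}X\rho=0,&Y\rho=-\frac13(X^2h)f,\\[4pt]
X\tau=-\frac23(X^2h)f,\quad&Y\tau=(XYh-2YXh)f-(Xh)\mu+h\rho.\end{array}$$
These ten equations express that $(f,g,\mu,\rho,\tau)$ is parallel for a partial
connection. They contain (\ref{system}), so no correction is required.
\end{example}

\section{Other operators and other distributions}\label{variations}

Regularity was used only to choose connections and projections for the~$G_i$.
It can be dropped at the price of a larger bundle.

\begin{corollary}
Let $D$ be a compatible operator of order $k$ with surjective enhanced symbol.
Suppose that $K_H^\ell=0$ for $\ell>m\geq0$, with no assumption on the ranks of
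the other~$K_H^\ell$. Then the conclusions of Theorem~\ref{main} hold for
$$\textstyle\TT=J_H^{k-1}E\oplus\bigoplus_{\ell=0}^mS_\perp^\ell\otimes K_H.$$
\end{corollary}
\begin{proof}
Put $N=k+m$, and replace $G_{k+\ell}$ by the bundle $S_\perp^\ell\otimes K_H$
for $1\leq\ell\leq m$. The inclusions (\ref{Gnested}) still hold. The original
spaces $G_i$ lie in the new ones and also satisfy (\ref{Gnested}), fibre by
fibre. So the induction in Lemma~\ref{injective} shows that $\lambda_i$ is the
identity on the original spaces, which is all that is needed for the injectivity
of~$\Phi_r$. The rest of the proof is unchanged.
\end{proof}

\begin{remark}
The contact condition enters Section~\ref{contact} only through the facts
recorded in Section~\ref{jets}. Let $M$ instead be a filtered manifold of
depth~$d$, whose bundle of symbol algebras ${\mathrm{gr}}(TM)$ is locally
trivial and generated by $H=T^{-1}M$. Let
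$S_\perp^i\subseteq\bigotimes^i\!H^*$ be the dual of the part of degree $-i$ in
the universal enveloping algebra of ${\mathrm{gr}}(TM)$. The statement of
Lemma~\ref{jetlemma} holds in this setting~\cite[\S2]{neusser}. The inclusion
(\ref{nested}) is dual to multiplication, (\ref{leibniz}) has the same proof, and
connections have weight at most~$d$. Thus Theorem~\ref{main} holds on $M$ for
operators of weight at most~$k$, with $N+d$ replacing $N+2$ in
Proposition~\ref{first}. The case $H=TM$ is the prolongation theorem for
ordinary manifolds \cite[Theorem~4.6]{EG}.
\end{remark}

\end{document}
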